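# Inapproximability for constant-distortion embeddings into the plane

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the problem of embedding a given $n$-point metric space into the Euclidean plane with small distortion. Matoušek and Sidiropoulos showed that in every dimension $d\ge 3$ it is NP-hard to recognize, even approximately, the spaces that embed with constant distortion. For the plane they left open whether a space with optimal distortion $c$ can be embedded in polynomial time with distortion $c^{O(1)}$.

We show that, assuming P$\neq$NP, no function of $c$ can be achieved. There is an absolute constant $D_0$ such that, for every constant $D$, it is NP-hard to distinguish spaces that embed in $\mathbb R^2$ with distortion $D_0$ from spaces that require distortion $D$. This holds even for finite subsets of $\mathbb R^3$ of polynomial aspect ratio.

The reduction encodes a truth assignment in the order of long parallel curves. Violated clauses cost a little area, and a recursive construction turns this cost into unbounded distortion.

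# 1 Introduction

A map $f$ from a metric space $\mathbb X=(X,\rho_X)$ into $\mathbb R^d$ is a *$D$-embedding* if, after rescaling, it satisfies $\rho_X(p,q)\le\|f(p)-f(q)\|\le D\rho_X(p,q)$ for all $p,q\in X$. Here $\|\cdot\|$ is the Euclidean norm. The least such $D$ is the *distortion* of $f$, and $c_{\mathbb R^d}(\mathbb X)$ is the infimum of the distortions of all embeddings. The *aspect ratio* $\Delta(\mathbb X)$ is the ratio of the largest to the smallest nonzero distance.

The case $d=2$ is the problem of drawing a faithful picture of a finite metric space. Some $n$-point spaces need distortion $\Omega(n)$ in the plane [11], so a good picture need not exist. The natural algorithmic question is whether one can find a reasonably good picture when a good one does exist.

Matoušek and Sidiropoulos [12] proved that $c_{\mathbb R^2}(\mathbb X)$ is NP-hard to approximate within a factor of roughly $n^{1/34}$. All the spaces in their reduction need polynomially large distortion, so this result says nothing about well-embeddable spaces. For $d\ge3$ they gave a second reduction, which separates constant distortion from distortion $n^{\Omega(1/d)}$. That reduction does not work in the plane, and they left open whether a polynomial-time algorithm can achieve distortion $c_{\mathbb R^2}(\mathbb X)^{O(1)}$.

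**Good spaces are hard in the plane, too.** We answer this question in the negative.

**Theorem 1.1** *There is an absolute constant $D_0$ such that, for every fixed $D>D_0$, it is NP-hard to distinguish between finite metric spaces $\mathbb X$ with $c_{\mathbb R^2}(\mathbb X)\le D_0$ and those with $c_{\mathbb R^2}(\mathbb X)\ge D$. This remains true if $\mathbb X$ is an $n$-point subset of $\mathbb R^3$ with the Euclidean metric and $\Delta(\mathbb X)$ is polynomial in $n$.*

**Corollary 1.2** *Let $F$ be any nondecreasing function. Unless P$=$NP, no algorithm embeds every finite metric space $\mathbb X$ into $\mathbb R^2$ with distortion at most $F(c)$ in time $L^{F(c)}$, where $c=c_{\mathbb R^2}(\mathbb X)$ and $L$ is the size of the input.*

For the line, Nayyeri and Raichel [14] gave an $O(1)$-approximation algorithm with running time $\Delta(\mathbb X)^{O(c^2)}n^{O(1)}$. So for spaces of polynomial aspect ratio and constant optimal distortion, the plane is the first dimension in which constant-factor approximation is hard.

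Under a slightly stronger assumption the gap grows with $n$.

**Theorem 1.3** *There is a constant $\beta>0$ such that, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$, no polynomial-time algorithm distinguishes between $n$-point subsets of $\mathbb R^3$ with $c_{\mathbb R^2}\le D_0$ and those with $c_{\mathbb R^2}\ge(\log\log n)^\beta$.*

We do not obtain a polynomial gap like the one known for $d\ge3$.

**Area instead of punctures.** In [12], a solution of an ordering problem is encoded by the nesting of discretized spheres. A constraint is a path that passes through punctures in some of the spheres. A punctured curve falls apart, so this device is not available in the plane. We also encode a solution by an order, but we allow constraints to be violated, and we charge for violations in area.

Our basic object, a *box*, is a long and thin family of curves, called *wires*, with common endpoints. The wires come in bundles of at most three. The order within each bundle can be chosen freely at a constant cost in distortion, and these choices encode a truth assignment for a 3-CNF formula.

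Along a typical part of the box, four wires serve as *rails* and bound three *lanes*. Two kinds of sections, each of length $\ell$, alternate. In the first kind, every lane is almost filled by a *slab*, which is a stack of small boxes. In the second kind there are two slabs, and their positions depend on the assignment. If a clause is violated, then in some sections both slabs are in the middle lane. An embedding can react in two ways.

- It can keep the rails straight. Then each lane has the same width in both kinds of sections. Some small box in a slab must lose a constant fraction of its area, relative to the whole box.
- It can bend the rails. Then some short piece of a rail is stretched more than the whole box. We replace these pieces by small boxes as well.

The second alternative is the mechanism that Burago and Kleiner [4] and McMullen [13] used to construct densities that are not Jacobians of bi-Lipschitz maps. In their setting the areas are prescribed. In ours they are not, so we have to follow two quantities, area and stretch, down the recursion.

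The two quantities interfere. Passing to a piece of a rail loses all control of area. Passing to a box in a slab may lose about $1/\ell$ in stretch, which is more than the roughly $1/\ell^2$ gained from a bent rail. We resolve this by letting $\ell$ decrease very quickly along consecutive steps into slabs, and by resetting it after every step to a rail. The area can drop only $O(\log D)$ times in a row, and the next gain in stretch then exceeds all the preceding losses. The whole scheme is possible because, for a satisfiable formula, the distortion depends neither on $\ell$ nor on the depth of the recursion.

Section 2 collects the tools and Section 3 describes the reduction. Sections 4 and 5 treat satisfiable and unsatisfiable formulas, and Section 6 completes the proofs.

**Related work.** *Embeddings in the plane.* The closest earlier result is due to Edmonds, Sidiropoulos, and Zouzias [6]. They showed that it is NP-hard to distinguish between two specific constant distortions, both for embeddings into the plane with the $\ell_\infty$ norm and for bijections between planar point sets. Since all norms on $\mathbb R^2$ are equivalent, Theorem 1.1 gives an arbitrarily large constant gap for embeddings into every normed plane. Approximation algorithms are known for ultrametrics [2] and for subsets of the 2-sphere [3]. Dhar et al. [5] recently proved NP-hardness of a different planar problem, that of realizing a metric exactly by an edge-weighted planar graph.

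*One-dimensional targets.* Distortion $c^{O(1)}$ in the line can be achieved in polynomial time for unweighted graphs [3] and for weighted trees [1]. For unweighted graphs the exact problem is fixed-parameter tractable in $c$ [7]. For host graphs of bounded treewidth and doubling dimension, see [15].

*Recursive constructions.* Repeatedly replacing segments by scaled copies of a fixed pattern is a standard source of lower bounds on distortion; see, e.g., Laakso [10].

# 2 Curves and holes

We say that a closed curve in $\mathbb R^2$ *encloses* a point $\omega$ if $\omega$ is not on the curve and the winding number around $\omega$ is odd. A connected set that avoids the curve is either entirely enclosed or not enclosed at all.

**Lemma 2.1** *Let $\beta,\gamma:[x_1,x_2]\to\mathbb R^2$ be continuous, and let $S(x)$ be the segment joining $\beta(x)$ and $\gamma(x)$. The closed curve formed by $\beta$, $S(x_2)$, $\gamma$, and $S(x_1)$ encloses no point outside $\bigcup_x S(x)$.*

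**Proof.** The curve is the restriction of the map $(x,\theta)\mapsto(1-\theta)\beta(x)+\theta\gamma(x)$ to the boundary of the rectangle $[x_1,x_2]\times[0,1]$. So it is null-homotopic in $\bigcup_xS(x)$. □

For a compact set $A\subset\mathbb R^2$, let $\operatorname{fill}(A)$ be the union of $A$ and the bounded components of its complement. It lies in the convex hull of $A$, and it contains every point enclosed by a closed curve in $A$.

**Lemma 2.2** *Let $A_1,A_2\subset\mathbb R^2$ be compact connected sets, each lying in the unbounded component of the complement of the other. Then $\operatorname{fill}(A_1)\cap\operatorname{fill}(A_2)=\emptyset$.*

**Proof.** The set $\operatorname{fill}(A_1)$ is connected and avoids $A_2$, so it lies in one component of $\mathbb R^2\setminus A_2$. This component contains $A_1$, so it is the unbounded one. □

We use two published results. By Kirszbraun's theorem [9], a $D$-Lipschitz map from a subset of $\mathbb R^3$ into $\mathbb R^2$ extends to a $D$-Lipschitz map on $\mathbb R^3$. The source of hardness is the following.

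**Theorem 2.3 (Håstad [8])** *Given a CNF formula with exactly three literals per clause, it is NP-hard to distinguish the case that it is satisfiable from the case that every assignment falsifies at least $\frac1{10}$ of the clauses.*

# 3 The reduction

All our results follow from the next proposition.

**Proposition 3.1** *Given a formula $\varphi$ with $m\ge2$ clauses of three literals each, and an integer $D\ge2$, one can construct a finite set $X\subset\mathbb R^3$ with the following properties:*

(i) *If $\varphi$ is satisfiable, then $X$ has a $D_0$-embedding into $\mathbb R^2$, where $D_0=10^{17}$.*

(ii) *If every assignment falsifies at least $m/10$ clauses, then $X$ has no $D$-embedding into $\mathbb R^2$.*

*The running time, the size of $X$, and its aspect ratio are at most $m^{\exp(D^{O(1)})}$.*

We have not tried to optimize any of the constants.

## 3.1 Wires and tests

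We introduce a set of *wires*, divided into seven numbered *classes*:

$$\{o\},\quad \{w_1\},\quad \{\text{clause wires}\},\quad \{w_2\},\quad \{\text{variable wires}\},\quad \{w_3\},\quad \{t\}.$$

Each clause $C$ has a *bundle* of three clause wires $a_{C,k}$, $k\in\mathbb Z_3$, one for each position in $C$. Each variable occurring in $\varphi$ has a bundle of two variable wires $b_L,b_{\neg L}$, named by its two literals. The number $N$ of wires is at most $14m$.

Fix an order of the clauses and an order of the variables. A linear order of the wires, from bottom to top, is *admissible* if it lists the classes in increasing order, and lists the bundles of classes 3 and 5 one after another in the fixed orders. So only the order within each bundle is free.

There are $3m$ *tests*, one for each pair $(C,k)$. If $L$ is the $k$th literal of $C$, we associate with this test the wires

$$a=a_{C,k},\qquad a'=a_{C,k+1},\qquad b=b_L,\qquad b'=b_{\neg L}.$$

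The wires $o,a,b,t$ are the *rails* of the test.

**Lemma 3.2** *If $\varphi$ is satisfiable, there is an admissible order in which no test has both $a'$ and $b'$ between $a$ and $b$.*

**Proof.** Fix a satisfying assignment. For every true literal $L$, put $b_{\neg L}$ above $b_L$. In every clause $C$, choose the position $k$ of a true literal, and order the bundle as $a_{C,k},a_{C,k+2},a_{C,k+1}$ from bottom to top. In the test $(C,k)$ the wire $b'$ is above $b$. In the other two tests of $C$ the wire $a'$ is below $a$. □

## 3.2 Frames

**Parameters.** Set

$$\varepsilon=10^{-4},\qquad\sigma=10^{-6},\qquad\xi=10^{-8},\qquad\kappa=10^{-12}/D,\qquad H=3+3\varepsilon .$$

Let $K=O(\log D)$ be the least integer with $1.01^{K-1}>300D^2$, and define

$$\ell_{K+1}=10^{24}D,\qquad \ell_j=\ell_{j+1}^4\quad(1\le j\le K),$$

$$P=m\ell_1^4,\qquad \Lambda_j=(28+6mP)\,\ell_j\quad(1\le j\le K+1),\qquad R=2D\ell_1^3 .$$

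The scaling factors in the recursion will be

$$\lambda_0=\kappa/\Lambda_1,\qquad \lambda_j=(1-2\varepsilon)\ell_j/\Lambda_{j+1}\quad(1\le j\le K).$$

They satisfy

$$\lambda_0\le\lambda_j\le \ell_1/P\le\kappa/(100N).\tag{1}$$

We write points of $\mathbb R^3$ as $p=(x,y,z)$, and $x(p)$ for the first coordinate. For each $j\le K$ we construct a union of segments $F_j\subset\mathbb R^3$, the *frame* of type $j$. Put $\ell=\ell_j$ and $\Lambda=\Lambda_j$.

**Sections.** Cut $[0,\Lambda]$ into *sections* of length $\ell$. In each section the wires are partitioned into *groups*.

The first 28 sections are *pinch sections*, one for each nonempty interval of $\{1,\dots,7\}$. The classes in that interval form a single group, and every other class is a group of its own.

The remaining sections are paired into $3mP$ *periods* of length $2\ell$. Each test receives a *run* of $P$ consecutive periods. A period is *inner* if it is neither first nor last in its run. Throughout the run of a test, the groups are as follows.

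- The wires $o,t,w_1,w_2,w_3$, and the five wires in the bundles of $a$ and $b$, are singleton groups.
- The other clause wires form at most two groups: those before the bundle of $a$, and those after it.
- The other variable wires are split in the same way by the bundle of $b$.

In the first section of a period we call $w_1,w_2,w_3$ *loaded*. In the second section $a'$ and $b'$ are loaded.

Every section has at most 14 groups, and each group is an interval in every admissible order.

**Layouts.** A *layout* of a section, for a given admissible order, assigns to the wires increasing heights in $[-3,3]$ so that:

- consecutive wires in the same group are exactly $\kappa/N$ apart;
- consecutive wires in different groups are at least $\sigma$ apart;
- if the section belongs to a run, the rails $o,a,b,t$ have heights $-3,-1,1,3$.

Every group has width at most $\kappa$, so layouts exist. We may take all heights to be integer multiples of $\kappa/N$.

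A choice of one layout for every section, all for the same order, defines a *height function* $y_\alpha:[0,\Lambda]\to[-3,3]$ for each wire $\alpha$. For a section $[x_1,x_1+\ell]$, the function equals the assigned height on $[x_1+1,x_1+\ell-1]$. We put $y_\alpha(0)=y_\alpha(\Lambda)=0$ and interpolate linearly on the remaining intervals. All slopes are at most 3.

Fix an arbitrary admissible order and arbitrary such layouts. The frame contains the curves $x\mapsto(x,y_\alpha(x),0)$ for all wires $\alpha$. They all join the *terminals* $(0,0,0)$ and $(\Lambda,0,0)$.

**Fans.** Put $d=6(1+2\varepsilon)\lambda_j$ and $M=\lfloor(2-2\varepsilon)/d\rfloor$. For each section $[x_1,x_1+\ell]$ of an inner period, and each wire $\alpha$ loaded in it, the frame also contains a *fan* of $M$ *strands*

$$x\mapsto\big(x,\;y_\alpha(x),\;i\,d\,\psi(x)\big),\qquad x\in[x_1+1,x_1+\ell-1],\quad i=0,\dots,M-1 .$$

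Here $\psi$ is 0 at the two ends of this interval, equals 1 on $[x_1+2,x_1+\ell-2]$, and is linear in between. Strand 0 is a part of the wire itself.

**Sockets.** We mark two kinds of segments of the frame, all parallel to the $x$-axis.

- In every inner period, each of the four rails is cut into *rail sockets* of length $\kappa$.
- On every strand, the part over $[x_1+\varepsilon\ell,\,x_1+(1-\varepsilon)\ell]$ is a *slab socket*.

## 3.3 Boxes

We define sets $B(r,j)\subset\mathbb R^3$ with terminals $(0,0,0)$ and $(\Lambda_j,0,0)$. The sets $B(0,1)$ and $B(r,K+1)$ are *trivial*: each is just the segment between its terminals. For $r\ge1$ and $j\le K$, we obtain $B(r,j)$ from $F_j$ by replacing

- every rail socket by a translate of $\lambda_0B(r-1,1)$, and
- every slab socket by a translate of $\lambda_jB(r,j+1)$,

so that the terminals of the copy are the endpoints of the socket. These copies are the *rail children* and *slab children*. The $M$ children on one fan form a *slab*.

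Let $G=B(R,1)$. A *box of kind $(r,j)$* is a copy of $B(r,j)$ that arises in the construction of $G$. The quantity $rK-j$ decreases at each step, so the recursion has depth at most $RK$.

By induction and (1),

$$B(r,j)\subset[0,\Lambda_j]\times[-H,H]^2 .$$

In particular, two points of $B(r,j)$ with the same first coordinate are less than 9 apart.

A *thread* of $B(r,j)$ is a path in it from one terminal to the other that is the graph of a function of $x$. We parametrize it by $x$. Every point lies on a thread. Since sockets are parallel to the $x$-axis, every thread has slope at most 3. Hence, for every thread $\beta$ and every point $p$ with $0\le x(p)\le\Lambda_j$,

$$\operatorname{dist}(p,\beta)\ge\tfrac15\,\|p-\beta(x(p))\|.\tag{2}$$

**The set $X$.** Let $\eta=\lambda_0^{RK+2}$. Divide every segment of $G$ into the same number $\lceil 4\Lambda_1/\eta\rceil$ of equal pieces, and let $X$ consist of their endpoints. Then $X$ contains the terminals of all boxes, and every point of $G$ is within $\eta$ of $X$.

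A frame has $(m\ell_1)^{O(1)}$ segments and sockets. The coordinates of their endpoints and the numbers $\lambda_j$ have a common denominator of size $(m\ell_1)^{O(1)}$. So the size of $X$, its aspect ratio, and the time needed to construct it are at most $(m\ell_1)^{O(RK)}$. Since $\log\ell_1=4^K\log(10^{24}D)=D^{O(1)}$, this is at most $m^{\exp(D^{O(1)})}$.

# 4 Embeddability for satisfiable formulas

Here we prove Proposition 3.1(i) by embedding all of $G$. In this section we measure distances in the maximum norm.

Take the order from Lemma 3.2. In every section of a run, at most one loaded wire lies between any two consecutive rails. Consecutive rails are 2 apart, and $(2-\varepsilon)+11\sigma+10\kappa<2$. So we can choose layouts for this order in which *every loaded wire is at least $2-\varepsilon$ below the next wire*. Let $y'_\alpha$ be the resulting height functions. On the frame we define

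$$h\big(x,y_\alpha(x),z\big)=y'_\alpha(x)+z .$$

This turns each fan into the free space above its wire. The function $h$ has values in $[-3,3]$, vanishes at the terminals, and is constant on each socket.

We define $h$ on $B(r,j)$ recursively. On a trivial set it is 0. On a child scaled by $\lambda$, it is the value of $h$ on the socket plus $\lambda$ times the function already defined for the child. By induction, $|h|\le H$, and $h$ has slope at most 3 along every thread.

**Lemma 4.1** *Let $C_1=14/\sigma$. If $p,q\in B(r,j)$ and $x(p)=x(q)$, then*

$$C_1^{-1}\|p-q\|_\infty\le|h(p)-h(q)|\le C_1\|p-q\|_\infty .$$

**Proof.** We first compare two layouts of the same section. For two wires in different groups, the distance lies in $[\sigma,6]$ in both layouts. For two wires in the same group, the distance is $\kappa/N$ times the difference of their ranks. A rank changes by at most 2 between admissible orders, so this distance changes by a factor of at most 5. Linear interpolation between layouts for one order preserves these bounds. Therefore

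$$|y_\alpha(x)-y_\beta(x)|\ \text{ and }\ |y'_\alpha(x)-y'_\beta(x)|\ \text{ differ by a factor of at most }6/\sigma.\tag{3}$$

We now use induction on the depth. If $p$ and $q$ lie in the same child, the claim is inherited. Otherwise let $\bar p,\bar q$ be the corresponding points of the frame: a point of a child corresponds to the point of its socket with the same first coordinate. For a child scaled by $\lambda$, both $\|p-\bar p\|_\infty$ and $|h(p)-h(\bar p)|$ are at most $H\lambda$. There are three cases.

*The points $\bar p,\bar q$ lie on the same fan.* Then $|h(\bar p)-h(\bar q)|=\|\bar p-\bar q\|_\infty$, which settles the case without sockets. If they lie on sockets, this common value is $kd$ for an integer $k\ge1$. Passing to $p,q$ changes each of the two distances by at most $2H\lambda_j=d(1+\varepsilon)/(1+2\varepsilon)$. So both remain in $[kd\varepsilon/(1+2\varepsilon),\,2kd]$.

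*They belong to different wires, and at least one lies on a fan or a socket.* The wire of that point is a singleton group there, and a fan has height at most $2-2\varepsilon$. Hence $\|\bar p-\bar q\|_\infty$ and $|h(\bar p)-h(\bar q)|$ both lie in $[\sigma,6]$. By (1), the corresponding distances for $p,q$ lie in $[\sigma/2,7]$.

*Neither lies on a fan or a socket.* Then (3) applies. □

Define $f(p)=(x(p),h(p))$ on $G$. Given $p,q\in G$, let $q'$ be the point with $x(q')=x(p)$ on a thread through $q$. Both $\|q-q'\|_\infty$ and $\|f(q)-f(q')\|_\infty$ are at most $3|x(p)-x(q)|$. Both $\|p-q\|_\infty$ and $\|f(p)-f(q)\|_\infty$ are at least $|x(p)-x(q)|$. Applying Lemma 4.1 to $p,q'$, we see that $f$ and $f^{-1}$ are $7C_1$-Lipschitz in the maximum norm. So the Euclidean distortion is at most $49\sqrt6\,C_1^2<10^{17}$. □

# 5 A $D$-embedding stretches or squeezes

In this section every assignment falsifies at least $m/10$ clauses, and we suppose that $g:X\to\mathbb R^2$ is noncontracting and $D$-Lipschitz. We extend $g$ to a $D$-Lipschitz map on $G$ by Kirszbraun's theorem. The extension shortens no distance by more than $(2D+2)\eta$.

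A box has the form $B=p_0+\tau B(r,j)$ with $\tau\ge\lambda_0^{RK}$. When studying it, we identify it with $B(r,j)$ and replace $g$ by $p\mapsto g(p_0+\tau p)/\tau$. With $\zeta:=\varepsilon\lambda_0\ge(2D+2)\lambda_0^2$, we then have

$$\|p-q\|-\zeta\le\|g(p)-g(q)\|\le D\|p-q\|\qquad(p,q\in B).\tag{4}$$

In particular, sets at distance more than $\zeta$ have disjoint images.

The *stretch* $s(B)$ is the distance between the images of the terminals, divided by $\Lambda_j$. The terminals belong to $X$, so $1\le s(B)\le D$.

In a nontrivial box we regard every wire as a thread. It follows the corresponding curve of the frame and crosses each child along the child's wire $o$, or along the child itself if the child is trivial. By (1), it deviates from the curve of the frame by at most $\kappa/(20N)$.

For wires $\beta,\gamma$, let $Z_{\beta\gamma}$ be the closed curve that follows $g\circ\beta$ and returns along $g\circ\gamma$. Let $U(B)$ be the set of points enclosed by $Z_{ot}$. The *density* of $B$ is

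$$J(B)=\frac{\operatorname{area}U(B)}{6\Lambda_j}.$$

By Lemma 2.1, every point of $U(B)$ is within $9D$ of some $g(o(x))$. So it is within $13D$ of such a point with $x$ an integer, and

$$J(B)\le100D^2 .\tag{5}$$

The goal of this section is the following alternative.

**Proposition 5.1 (Stretch or squeeze)** *For every nontrivial box $B$ of kind $(r,j)$, at least one of the following holds:*

(a) *Some rail child $B'$ has $s(B')\ge s(B)+\ell_j^{-3}$.*

(b) *We have $J(B)\ge\frac13$, and if $j<K$, some slab child $B'$ satisfies*
$$J(B')\le J(B)/1.01\qquad\text{and}\qquad s(B')\ge s(B)-21D/\ell_j .$$

Fix $B$, and write $s=s(B)$, $\ell=\ell_j$, $\Lambda=\Lambda_j$, and $\delta=\ell^{-3}$. We assume that (a) fails and prove (b).

## 5.1 Betweenness of wires

For distinct wires $\alpha,\beta$ and $x\in[1,\Lambda-1]$, we have $\|\alpha(x)-\beta(x)\|\ge\kappa/(2N)$. By (2) and (4), $g(\alpha(x))\notin g(\beta)$. So for $\alpha\notin\{\beta,\gamma\}$ we may define $[\alpha;\beta,\gamma]\in\mathbb Z_2$ to be 1 if $Z_{\beta\gamma}$ encloses $g(\alpha(x))$, and 0 otherwise. This does not depend on $x\in[1,\Lambda-1]$.

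The symbol is symmetric in $\beta,\gamma$. By additivity of winding numbers,

$$[\alpha;\beta,\gamma]=[\alpha;\beta,\beta']+[\alpha;\beta',\gamma]\qquad(\beta'\ne\alpha).\tag{6}$$

**Lemma 5.2**

(i) *If the class of $\alpha$ is smaller than the classes of both $\beta$ and $\gamma$, or larger than both, then $[\alpha;\beta,\gamma]=0$.*

(ii) *The value $[\alpha;o,t]$ is the same for all $\alpha\notin\{o,t\}$.*

**Proof.** Let $x^*$ be the midpoint of a pinch section, and let two wires belong to the same group there. The segment joining their images at $x^*$ has length at most $D\kappa$. By (2) and (4), the image of every wire outside this group is at distance at least $\sigma/5-\zeta>D\kappa$ from the endpoints of the segment. So it avoids the segment.

For (ii), apply this to the section in which classes $2,\dots,6$ form one group. The segment joins $g(\alpha(x^*))$ to $g(\alpha'(x^*))$, for any $\alpha,\alpha'\notin\{o,t\}$, and avoids $Z_{ot}$.

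For (i), use the section for the interval spanned by the classes of $\beta$ and $\gamma$. The segment from $g(\beta(x^*))$ to $g(\gamma(x^*))$ splits $Z_{\beta\gamma}$ into a left loop and a right loop. Both avoid $g(\alpha([1,\Lambda-1]))$. By Lemma 2.1, every point enclosed by the left loop is within $9D$ of some $g(\beta(x))$ with $x\le x^*$. By (4), the point $g(\alpha(x^*+10D))$ is not of this kind. So the left loop does not enclose $g(\alpha([1,\Lambda-1]))$. The same holds for the right loop, by considering $x^*-10D$. □

## 5.2 Straight periods

Let $e$ be the unit vector pointing from the image of the left terminal to the image of the right one. For a rail socket with left endpoint $p$ and right endpoint $q$, define its *energy* as

$$\kappa^{-1}\|g(q)-g(p)-s\kappa e\|^2 .$$

A period is *straight* if it is inner and its rail sockets have total energy at most $\xi^2/(8\ell)$.

**Lemma 5.3** *The straight periods have total length at least $(1-\varepsilon)\Lambda$. If $I=[x_0,x_0+2\ell]$ is straight and $\rho$ is one of its rails, then*

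$$\|g(\rho(x))-g(\rho(x_0))-s(x-x_0)e\|\le\xi\qquad(x\in I).\tag{7}$$

**Proof.** Since (a) fails, the energy of a socket is at most

$$\big((s+\delta)^2+s^2\big)\kappa-2s\langle g(q)-g(p),e\rangle .$$

Consider all rail sockets at one of the heights $-3,-1,1,3$. They lie on one line. They cover all of $[0,\Lambda]$ except for a part of length $(28+12m)\ell\le40m\ell$. Walk from one terminal to the other through these sockets, joining them by straight steps. The joining steps have total length at most $40m\ell+6\le41m\ell$. Hence

$$\sum\langle g(q)-g(p),e\rangle\ge s\Lambda-41Dm\ell .$$

So the total energy at this height is at most

$$(2s\delta+\delta^2)\Lambda+82D^2m\ell\le4D\delta\Lambda,$$

where we used $\Lambda\ge6mP\ell$ and $P\ge\ell^4$. The energy at all four heights is at most $16D\delta\Lambda$. Therefore the inner periods that are not straight have total length at most

$$2\ell\cdot\frac{16D\delta\Lambda}{\xi^2/(8\ell)}=\frac{256D}{\xi^2\ell}\,\Lambda\le\frac{\varepsilon\Lambda}2 .$$

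Also $40m\ell\le\varepsilon\Lambda/2$, which proves the first claim.

In a straight period, the Cauchy–Schwarz inequality bounds the sum of $\|g(q)-g(p)-s\kappa e\|$ along one rail by $\sqrt{2\ell\cdot\xi^2/(8\ell)}=\xi/2$. This gives (7), with $\xi/2$ in place of $\xi$, at the endpoints of sockets. Within a socket the error grows by at most $5D\kappa\le\xi/2$. □

For a straight period $I=[x_0,x_0+2\ell]$, choose Cartesian coordinates $(u,v)$ in the plane so that the $u$-axis has direction $e$ and $g(o(x_0))=(sx_0,0)$. Let $v_\rho$ be the $v$-coordinate of $g(\rho(x_0))$ for a rail $\rho$. By (7),

$$\|g(p)-(s\,x(p),0)\|\le10D\qquad\text{for all }p\in B\text{ with }x(p)\in I.\tag{8}$$

The *window* of $I$ is the rectangle

$$Q=\big[s(x_0+30D),\,s(x_0+2\ell-30D)\big]\times[-11D,11D].$$

**Lemma 5.4**

(i) *Windows of different straight periods are disjoint. If $g(p)\in Q$ for some $p\in B$, then $x(p)\in I$.*

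(ii) *The top and bottom sides of $Q$ avoid every curve $Z_{\beta\gamma}$ and are not enclosed by it.*

(iii) *Let $\beta,\gamma$ be distinct rails of $I$, and let $(u,v)\in Q$ satisfy $|v-v_\beta|>\xi$ and $|v-v_\gamma|>\xi$. Then $Z_{\beta\gamma}$ encloses $(u,v)$ if and only if $v$ lies between $v_\beta$ and $v_\gamma$.*

(iv) *After possibly reversing the $v$-axis, the three differences $\theta_1=v_a-v_o$, $\theta_2=v_b-v_a$, $\theta_3=v_t-v_b$ are at least 1.*

(v) *We have $[\alpha;o,t]=1$ for all $\alpha\notin\{o,t\}$.*

**Proof.** Every point of $Q$ is within $12D$ of some $g(o(x'))$, where $x'\in I$ is at least $30D$ from the ends of $I$. By (4), different windows are disjoint. By (4) again, $Q$ avoids the disk of radius $9D$ around $g(o(x))$ whenever $x$ is not in the interior of $I$. This disk contains the images of all points of $B$ with first coordinate $x$, and (i) follows.

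For such $x$, the same disk contains the segment joining $g(\beta(x))$ and $g(\gamma(x))$. For $x\in I$ this segment lies in the strip $|v|\le10D$, by (8). So (ii) follows from Lemma 2.1.

For (iii), deform $g\circ\beta$ over $I$ linearly into the segment $x\mapsto g(\beta(x_0))+s(x-x_0)e$, and do the same with $\gamma$. By (7), the deformation stays within $\xi$ of the lines $v=v_\beta$ and $v=v_\gamma$. By (7) and (8), the ends of the deformed parts stay to the left and to the right of $Q$. The deformed closed curve meets $Q$ in exactly two horizontal segments, each crossing $Q$. Counting crossings from $(u,v)$ to the top side gives (iii).

Two different rails are at distance at least $2-\kappa$ over $I$. By (7), the points at heights $v_\beta$ and $v_\gamma$ on a vertical line through $Q$ are within $\xi$ of their images. So (4) gives $|v_\beta-v_\gamma|\ge1$.

For three distinct rails, apply (iii) to $g(\alpha(x_0+\ell))$. This shows that $[\alpha;\beta,\gamma]=1$ if and only if $v_\alpha$ lies between $v_\beta$ and $v_\gamma$. By Lemma 5.2(i), neither $v_o$ nor $v_t$ lies between two of the other values, and $v_a$ does not lie between $v_b$ and $v_t$. This proves (iv). It also gives $[a;o,t]=1$, and (v) follows from Lemma 5.2(ii). □

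## 5.3 Reading off an assignment

By (6), Lemma 5.2(i), and Lemma 5.4(v), every test satisfies

$$[w_1;o,a]=[w_2;a,b]=[w_3;b,t]=1,\tag{9}$$

$$[a';a,b]=1+[a';o,a],\qquad[b';a,b]=1+[b';b,t].\tag{10}$$

For instance, $[a';a,b]=[a';a,o]+[a';o,t]+[a';t,b]$, and the last two terms are 1 and 0. We call a test *overloaded* if $[a';a,b]=[b';a,b]=1$.

**Lemma 5.5** *At least $\frac1{30}$ of the tests are overloaded.*

**Proof.** We first prove the following claim. Let $\rho\in\{o,t\}$, let $\Omega$ be a bundle, and let $\pi$ be a cyclic permutation of $\Omega$. Then $[\alpha;\rho,\pi(\alpha)]=0$ for some $\alpha\in\Omega$.

Take a straight period $I$, and let $\Gamma$ be the vertical segment through the middle of its window. By (8), the image of every wire meets $\Gamma$. Among the points of $\Gamma$ on the images of the wires in $\Omega\cup\{\rho\}$, consider the highest and the lowest.

Suppose both are on $g(\rho)$. By (7) and Lemma 5.4(i), they are at most $2\xi$ apart. Then $g(\alpha(x))$ is within $2\xi$ of $g(\rho)$ for some $\alpha\in\Omega$ and $x\in I$. But $\rho$ is a singleton group throughout $I$, so (2) and (4) show that this distance is at least $\sigma/6-\zeta>2\xi$, a contradiction.

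So one of the two extreme points lies on $g(\alpha)$ for some $\alpha\in\Omega$. It can be joined along $\Gamma$ to the top or bottom side of the window without meeting $Z_{\rho,\pi(\alpha)}$. The claim now follows from Lemma 5.4(ii).

By the claim with $\rho=t$, every variable has a literal $L$ with $[b_{\neg L};b_L,t]=0$. Choose one such literal for each variable and declare it false. This defines an assignment.

Let $C$ be a clause falsified by it. All three tests of $C$ have $[b';b,t]=0$. By the claim with $\rho=o$ and $\pi(a_{C,k+1})=a_{C,k}$, one of them also has $[a';o,a]=0$. By (10), that test is overloaded. There are at least $m/10$ falsified clauses and $3m$ tests. □

## 5.4 Counting area

Let $I$ be a straight period, and put $\Theta=\theta_1+\theta_2+\theta_3\ge3$. By Lemma 5.4(iii), $U(B)$ contains the part of the window with $\xi<v<\Theta-\xi$. Hence

$$\operatorname{area}(U(B)\cap Q)\ge s(2\ell-60D)(\Theta-2\xi)\ge2\ell\,(1-2\varepsilon)\,s\,(\Theta+6\xi).\tag{11}$$

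Summing over the straight periods, whose windows are disjoint, gives $J(B)\ge\frac13$.

Now let $j<K$, so that the slab children are nontrivial. Let $J_*$ be the least density of a slab child lying in a straight period.

**Lemma 5.6** *In every straight period,*

$$s(\theta_i+2\xi)\ge2(1-6\varepsilon)J_*\qquad(i=1,2,3).$$

*If the period belongs to an overloaded test, then $s(\theta_2+2\xi)\ge4(1-6\varepsilon)J_*$.*

**Proof.** Fix a section $[x_1,x_1+\ell]$ of the period. For its slab children $B'$, we regard the sets $U(B')$ in the scale of $B$. Then $U(B')\subseteq\operatorname{fill}(g(B'))$.

*The sets $U(B')$ are pairwise disjoint.* Let $B',B''$ be distinct slab children in the section. Add to $B''$ the piece of its strand of length $25D$ just to the left of its socket. The resulting set is connected. Its distance from $B'$ is at least $d-2H\lambda_j=6\varepsilon\lambda_j>\zeta$, so its image avoids $g(B')$. By (8), this image contains a point whose $u$-coordinate is smaller than that of every point of $g(B')$. Thus $g(B'')$ lies in the unbounded component of the complement of $g(B')$. The same holds with the roles exchanged, and Lemma 2.2 applies.

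*Each slab stays in its lane.* Let $B'$ lie on the fan of a wire $\alpha$, and suppose $[\alpha;\beta,\gamma]=1$ for consecutive rails $\beta,\gamma$ with $v_\beta<v_\gamma$. The child $B'$ and the rest of its strand form a connected set containing $\alpha(x_1+1)$. By (2), this set is at distance at least $\sigma/10$ from $\beta$ and $\gamma$. So $Z_{\beta\gamma}$ encloses all of $g(B')$.

By (8) and $\varepsilon\ell\ge40D$, the set $g(B')$ lies in $Q$ and has $u$-coordinates in $[sx_1,s(x_1+\ell)]$. Lemma 5.4(iii) then places it in the rectangle

$$[sx_1,\,s(x_1+\ell)]\times[v_\beta-\xi,\,v_\gamma+\xi].$$

By convexity, $U(B')$ lies in this rectangle too.

*Each slab is large.* The area of $U(B')$ is $6\lambda_j^2\Lambda_{j+1}J(B')\ge6\lambda_j(1-2\varepsilon)\ell J_*$. Moreover,

$$6\lambda_jM\ge\frac{2-2\varepsilon-d}{1+2\varepsilon}\ge2(1-4\varepsilon).$$

So the sets $U(B')$ of one slab have total area at least $2(1-6\varepsilon)\ell J_*$.

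The rectangle of the $i$th lane has area $s\ell(\theta_i+2\xi)$. By (9), in the first section each of the three rectangles contains a slab. For an overloaded test, in the second section the middle rectangle contains two slabs. □

**Proof of Proposition 5.1.** By Lemma 5.6, $s(\Theta+6\xi)\ge6(1-6\varepsilon)J_*$ in every straight period. If the test is overloaded, the factor 6 improves to 8. By Lemmas 5.3 and 5.5, the straight periods have total length at least $(1-\varepsilon)\Lambda$, and those of overloaded tests have total length at least $(\frac1{30}-2\varepsilon)\Lambda$. Summing (11), we obtain

$$6\Lambda J(B)\ge(1-8\varepsilon)\,J_*\Lambda\Big(6(1-\varepsilon)+2\big(\tfrac1{30}-2\varepsilon\big)\Big).$$

Hence $J(B)\ge(1-8\varepsilon)(1+\frac1{90}-2\varepsilon)J_*\ge1.01\,J_*$.

Let $B'$ be a slab child in a straight period with $J(B')=J_*$. Its terminals are $(1-2\varepsilon)\ell$ apart. By (8), their images are at least $s(1-2\varepsilon)\ell-20D$ apart. So $s(B')\ge s-21D/\ell$, and (b) holds. □

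# 6 Proofs of the main results

**Proof of Proposition 3.1(ii).** Suppose that $X$ has a $D$-embedding, and use the notation of Section 5. We claim that every box $B_1$ of kind $(r,1)$, $r\ge1$, contains a box of kind $(r-1,1)$ with stretch at least $s(B_1)+\frac12\ell_1^{-3}$.

Apply Proposition 5.1 to $B_1$. As long as (a) fails for $B_j$ and $j<K$, let $B_{j+1}$ be the slab child given by (b). If (a) failed for all of $B_1,\dots,B_K$, then (5) would give

$$\tfrac13\le J(B_K)\le1.01^{-(K-1)}\cdot100D^2,$$

contrary to the choice of $K$. So (a) holds for some $B_j$.

If $j>1$, the stretch lost in passing from $B_1$ to $B_j$ is at most

$$\sum_{i<j}\frac{21D}{\ell_i}\le\frac{42D}{\ell_{j-1}}=\frac{42D}{\ell_j^4}\le\tfrac12\ell_j^{-3}.$$

For $j=1$ nothing is lost. The rail child given by (a) thus has stretch at least $s(B_1)+\frac12\ell_j^{-3}\ge s(B_1)+\frac12\ell_1^{-3}$. This proves the claim.

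Starting from $G$ and using the claim $R=2D\ell_1^3$ times, we reach a box of stretch at least $D+1$. This is impossible, since $g$ is $D$-Lipschitz. □

**Proof of Theorem 1.1.** We may round $D$ up to an integer. For fixed $D$, the reduction of Proposition 3.1 runs in polynomial time. Its output has at least $m$ points and aspect ratio polynomial in $m$. The theorem follows from Theorem 2.3. □

**Proof of Corollary 1.2.** Apply Theorem 1.1 with $D>\max(D_0,F(D_0))$. Run the supposed algorithm for $L^{F(D_0)}$ steps, and accept if it has produced an embedding of distortion less than $D$. This distinguishes the two cases in polynomial time. □

**Proof of Theorem 1.3.** By repeating clauses we may assume that $m$ is large. Choose $\beta>0$ so small that, for $D=\lfloor(\log\log m)^{2\beta}\rfloor$, the bound in Proposition 3.1 is at most $m^{\log m}$. Then $n=|X|\le m^{\log m}$, and so $(\log\log n)^\beta\le D$. A polynomial-time algorithm as in the theorem would therefore solve the problem of Theorem 2.3 in time $m^{O(\log m)}$. □

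**Remarks.** The gap in Theorem 1.3 grows slowly for two reasons. The section lengths grow doubly exponentially over the $O(\log D)$ types of frames, and each round of the recursion gains only $\frac12\ell_1^{-3}$ in stretch. Our results leave open whether distortion $(c\log n)^{O(1)}$ can be achieved in the plane in polynomial time.

The construction also needs $D_0$ to be large, because a slab moves by a distance comparable to its thickness when the assignment changes. We do not know whether Theorem 1.1 holds with $D_0$ arbitrarily close to 1.
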